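\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\numberwithin{equation}{section}

\begin{document}

\title{Longest convex chains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L_n$ be the largest size of a convex chain among $n$ independent
uniform points of a triangle. Ambrus and B\'ar\'any proved that
$n^{-1/3}\E L_n$ has a positive limit, that $L_n$ is concentrated, and
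that with high probability all longest chains are within
$O(n^{-1/12}(\log n)^{1/4})$ of a parabola. We give a short proof of
these three theorems, with better probability bounds. The geometry is
reduced to one formula for the area of a triangle, and the limit shape
follows from a union bound over pairs of sample points.
\end{abstract}

\maketitle

\section{Introduction and results}\label{introd}

Fix a triangle $T$ and call its vertices $p_0,p_1,p_2$. A finite set
$Y\subset T\setminus\{p_0,p_2\}$ is a {\sl convex chain} from $p_0$ to
$p_2$ if every point of $Y\cup\{p_0,p_2\}$ is a vertex of the convex
hull of this set. Joining these points in their natural order gives a
polygonal path $C(Y)$ from $p_0$ to $p_2$. Note that subsets of convex
chains are convex chains.

Let $X_n=\{z_1,\dots,z_n\}$ consist of independent uniform points of
$T$, and let $L_n$ be the maximum of $|Y|$ over the convex chains
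$Y\subset X_n$. Chains attaining the maximum are called {\sl longest}.
The three theorems below are due to Ambrus and B\'ar\'any \cite{AB},
except that the probability bounds there are $n^{-\g^2/14}$ in the
second and $2n^{-\g^2/14}$ in the third.

\begin{theorem}\label{limit}
The sequence $n^{-1/3}\,\E L_n$ converges to a number
$\al\in(0,\infty)$.
\end{theorem}

\begin{theorem}\label{conc}
If $\g>0$ is fixed and $n$ is large enough, then
\[
\PP\big(|L_n-\E L_n|>\g\, n^{1/6}\sqrt{\log n}\,\big)<n^{-\g^2/7}.
\]
\end{theorem}

Let $\G\subset T$ be the parabola arc from $p_0$ to $p_2$ whose
tangents at the endpoints meet at $p_1$, and write $\dist$ for the
Hausdorff distance.

\begin{theorem}\label{limsh}
Suppose $p_0=(0,1)$, $p_1=(0,0)$, $p_2=(1,0)$. Fix $\g\ge1$ and put
$\eps=\frac32\,\g^{1/2}n^{-1/12}(\log n)^{1/4}$. If $n$ is large
enough, then
\[
\PP\big(\dist(C(Y),\G)>\eps\text{ for some longest chain }
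Y\subset X_n\big)<n^{-\g^2/5}.
\]
\end{theorem}

Most of \cite{AB} goes into Theorem~\ref{limsh}. That proof uses
Talagrand's inequality, with a comparison of mean and median in $T$
and again in its subtriangles, and a stability version of an
inequality of Blaschke. Chains that stray below $\G$, above $\G$, or
close to $p_1$ are treated separately. The first two cases each need a
family of auxiliary parabolas, a net of tangent lines, and an estimate
for the regions the net leaves over. Ambrus gave another proof in his
thesis \cite[Chapter 2]{A09}, based on a conditional probabilistic
method developed for the purpose. He later approached
Theorem~\ref{limit} through the subadditive ergodic theorem, see
\cite{A17} and \cite{A20}. Bates and Sen \cite{BS} have extended the
asymptotics and the limit shape (for fixed $\eps$) to non-uniform
densities, building on the uniform case.

Two ideas of \cite{AB} are kept here: chains can be concatenated along
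$\G$, and a chain far from $\G$ fits into two triangles that leave
room for a third. The rest is shortened as follows.
\begin{itemize}
\item One area formula (Lemma~\ref{area}) replaces the affine
geometry, and it makes no distinction between the two sides of $\G$.
\item One lower bound (Lemma~\ref{lower}) gives the convergence in
Theorem~\ref{limit}, the positivity of $\al$, and the gain from the
third triangle.
\item Concentration is applied once, about the mean, to the two
triangles together. Medians do not occur, and small triangles need no
special care.
\item The point of $C(Y)$ vertically farthest from $\G$ is determined
by the two ends of an edge. So there are only $O(n^2)$ candidates, each
independent of all but two sample points, and no net is needed.
\end{itemize}
No result of the papers above is used. The only non-elementary fact
that we quote is the subadditivity of entropy, stated in
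\eqref{subadd}.

\section{Preliminaries}\label{prelim}

The distribution of $L_n$ is the same for all triangles, by affine
invariance. We work in
\[
T=\{(x,y):|x|\le y\le1\},\qquad p_0=(-1,1),\quad p_2=(1,1),
\]
whose area is $\A(T)=1$. The map $(x,y)\mapsto(x-y,x+y)$ carries the
triangle of Theorem~\ref{limsh} to this one and multiplies distances
by $\sqrt2$. Now $\G$ is the graph of $g(x)=(1+x^2)/2$ over $[-1,1]$,
and its slope at $x$ is $x$. The {\sl height} of a point $q=(x,y)$ is
$h(q)=y-g(x)$. By a {\sl convex path} we mean the graph of a convex,
piecewise linear function.

Let $p$ and $q$ be points with abscissas $r<s$, such that the slope of
the segment $[p,q]$ lies in $[r,s]$. We then define $S(p,q)$ as the
(possibly degenerate) triangle bounded by $[p,q]$, the line of slope
$r$ through $p$, and the line of slope $s$ through $q$. For instance,
$T=S(p_0,p_2)$. A convex path from $p$ to $q$ lies in $S(p,q)$ exactly
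when all its slopes are in $[r,s]$. The convex chains in $S(p,q)$,
always taken from $p$ to $q$, are the sets of break points of such
paths.

\begin{lemma}\label{area}
With $w=(s-r)/2$ and $\de=h(q)-h(p)$,
\[
\A(S(p,q))=w^3-\frac{\de^2}{4w}.
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
The shear $(x,y)\mapsto(x,y-\frac{r+s}2x)$ preserves area. It turns the
slopes $r,s$ into $-w,w$, and the vector $q-p$ into
\[
(2w,\de)=\Big(w-\frac{\de}{2w}\Big)(1,-w)+\Big(w+\frac{\de}{2w}\Big)(1,w).
\]
The two summands are sides of the sheared triangle, and half their
determinant is $w^3-\de^2/(4w)$.
\end{proof}

Put $a_k=\E L_k$, with $a_0=0$. For $S=S(p,q)\subset T$, let $L(S)$ be
the largest size of a convex chain in $S$ formed by points of $X_n$.
The number $K=|X_n\cap S|$ is binomial with parameters $n$ and $\A(S)$.
Given $K$, the points in $S$ are independent and uniform there, so
$\E L(S)=\E a_K$ by affine invariance. Accordingly, for $0\le w\le1$ we
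define
\[
F(w)=\E a_K,\qquad K\text{ binomial with parameters $n$ and $w^3$},
\]
suppressing the dependence on $n$. Thus $\E L(S)=F(\A(S)^{1/3})$,
$F(0)=0$ and $F(1)=a_n$.

\begin{lemma}\label{super}
If $v,w\ge0$ and $v+w\le1$, then $F(v)+F(w)\le F(v+w)$. In particular,
$F$ is non-decreasing.
\end{lemma}

\begin{proof}[{\bf Proof}]
We may assume $v,w>0$. Take $p,q,p'\in\G$ with abscissas $r=-1$,
$s=r+2v$ and $t=s+2w$. By Lemma~\ref{area}, the triangles $S(p,q)$,
$S(q,p')$ and $S(p,p')$ have areas $v^3$, $w^3$ and $(v+w)^3$. Convex
paths across the first two have slopes in $[r,s]$ and $[s,t]$
respectively, so they join to a convex path across the third. Hence
$L(S(p,q))+L(S(q,p'))\le L(S(p,p'))$. Take expectations.
\end{proof}

\section{Expectation}\label{expect}

Superadditivity leads to convergence in the manner of Fekete's lemma,
as in Hammersley's treatment of increasing subsequences \cite{H}. Set
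\[
\al_m=\Big(1-\frac1{2\sqrt m}\Big)\frac{a_m}{m^{1/3}}.
\]

\begin{lemma}\label{lower}
For $1\le m\le n$ and $0\le w\le1$,
\[
F(w)\ge\al_m\big(w\,n^{1/3}-m^{1/3}\big).
\]
\end{lemma}

\begin{proof}[{\bf Proof}]
For $k\le m$, a random $k$-element subset of $X_m$ is distributed as
$X_k$, and on average it contains the fraction $k/m$ of a given longest
chain of $X_m$. So $a_k\ge a_mk/m$. For $k\ge m$ we have $a_k\ge a_m$.
In both cases
\[
a_k\ge a_m\big(1-(m-k)_+/m\big).
\]
Let $w_0=(m/n)^{1/3}$. The variable $K$ in the definition of $F(w_0)$
has mean $m$ and variance at most $m$, whence
$\E(m-K)_+=\frac12\E|K-m|\le\frac12\sqrt m$. Therefore
$F(w_0)\ge\al_mm^{1/3}$, and Lemma~\ref{super} gives
\[
F(w)\ge\lfloor w/w_0\rfloor F(w_0)\ge(w/w_0-1)\,\al_mm^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof} {\rm of Theorem~\ref{limit}}]
Lemma~\ref{lower} with $w=1$ shows that
\[
\liminf_{n\to\infty}\frac{a_n}{n^{1/3}}\ge\sup_m\al_m\ge
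\limsup_{m\to\infty}\frac{a_m}{m^{1/3}}.
\]
So the limit $\al$ exists, possibly infinite, and
$\al=\sup_m\al_m\ge\al_1=1/2$.

Finiteness comes from a first moment bound, as in \cite{AB}. The
probability that $X_k$ is itself a convex chain equals
$2^k/(k!\,(k+1)!)$; we recall the argument from \cite{V} and
\cite{BRSZ}. Take $p_0,p_1,p_2$ to be $(0,0),(1,0),(1,1)$ for the
moment. The $k$-tuples of points of the unit square that increase in
both coordinates have volume $1/k!^2$. Each of them defines a path from
$p_0$ to $p_2$ with $k+1$ edges. Permuting the edge vectors preserves
volume, and almost surely just one of the $(k+1)!$ orders makes the
slopes increase. Multiplying $1/(k!^2(k+1)!)$ by the $k!$ labellings
and by the density $2^k$ gives the formula. Consequently
\[
\PP(L_n\ge k)\le\binom nk\frac{2^k}{k!\,(k+1)!}\le\frac{(2n)^k}{k!^3}
\le\Big(\frac{2e^3n}{k^3}\Big)^k.
\]
With $k=\lceil cn^{1/3}\rceil$ and any fixed $c>\sqrt[3]2\,e$, we get
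$a_n\le k+n\,\PP(L_n\ge k)=k+o(1)$. Altogether,
\begin{equation}\label{bounds}
1/2\le\al\le\sqrt[3]2\,e<7/2,
\end{equation}
and the theorem is proved.
\end{proof}

\section{Concentration}\label{concentr}

Let $\HH$ be a non-empty (measurable) family of finite subsets of $T$
which is closed under taking subsets. The random variable
\[
Z=\max\{|Y|:Y\subset X_n,\ Y\in\HH\}
\]
is called a {\sl configuration function}; $L_n$ is an example. The next
lemma and its proof are due to Boucheron, Lugosi and Massart
\cite{BLM}. We include the proof for completeness.

\begin{lemma}\label{mgf}
For every real $\la$, $\ \log\E e^{\la Z}\le(e^\la-1)\,\E Z$.
\end{lemma}

\begin{proof}[{\bf Proof}]
For a bounded positive function $W$ of the independent variables
$z_1,\dots,z_n$, let $\Ent W=\E(W\log W)-\E W\log\E W$. Define
$\Ent_iW$ likewise, using the expectation $\E_i$ over $z_i$ alone.
Subadditivity of entropy \cite[Chapter 4]{BLM13} is the inequality
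\begin{equation}\label{subadd}
\Ent W\le\sum_{i=1}^n\E\,\Ent_iW.
\end{equation}
If $U>0$ does not depend on $z_i$, then
$\Ent_iW\le\E_i\big(W\log(W/U)-W+U\big)$; this is just
$t\log t\ge t-1$ for $t=\E_iW/U$.

Let $Z_i$ be the value of $Z$ after $z_i$ is deleted. Then
$Z-Z_i\in\{0,1\}$, and $\sum_i(Z-Z_i)\le Z$, because deleting a point
outside a fixed optimal set changes nothing. With $W=e^{\la Z}$ and
$U=e^{\la Z_i}$ we obtain
\[
\Ent e^{\la Z}\le(\la-1+e^{-\la})\sum_i\E\big((Z-Z_i)e^{\la Z}\big)
\le(\la-1+e^{-\la})\,\E\big(Ze^{\la Z}\big).
\]
For $G(\la)=\log\E e^{\la Z}$ this reads
$\la G'-G\le(\la-1+e^{-\la})G'$, that is, $(1-e^{-\la})G'\le G$. So
$G(\la)/(e^\la-1)$ is non-increasing on both sides of $0$. Its limit at
$0$ is $\E Z$, and the claim follows for both signs of $\la$.
\end{proof}

From here on, $\be=n^{1/6}\sqrt{\log n}$.

\begin{corollary}\label{tail}
Fix $c>0$. Uniformly over all configuration functions $Z$ with
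$\E Z\le a_n$,
\[
\PP\big(|Z-\E Z|\ge c\be\big)\le n^{-c^2/(2\al)+o(1)}.
\]
\end{corollary}

\begin{proof}[{\bf Proof}]
Take $\la=\pm c\be/a_n$, which tends to $0$. By Lemma~\ref{mgf} and
Markov's inequality, each of the two tails has probability at most
\[
\exp\big(a_n(e^\la-1-\la)-|\la|c\be\big)
=\exp\Big(-(1+o(1))\frac{c^2\be^2}{2a_n}\Big).
\]
Theorem~\ref{limit} gives $\be^2/a_n=(1/\al+o(1))\log n$.
\end{proof}

\begin{proof}[{\bf Proof} {\rm of Theorem~\ref{conc}}]
Take $Z=L_n$ and $c=\g$, and note that $2\al<7$ by \eqref{bounds}.
\end{proof}

\section{Geometric lemmas}\label{geometry}

A point $q$ with abscissa $s\in(-1,1)$ is {\sl admissible} if both
triangles $S(p_0,q)$ and $S(q,p_2)$ are defined. They then lie in $T$,
since their lower sides form a convex path from $p_0$ to $p_2$ with
slopes among $-1,s,1$. For admissible $q$ set
\[
Z_q=L(S(p_0,q))+L(S(q,p_2)).
\]
Chains in the two triangles are disjoint, so $Z_q$ is the configuration
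function of the family $\HH_q$ of all unions of a chain in $S(p_0,q)$
and a chain in $S(q,p_2)$.

\begin{lemma}\label{split}
Let $Y$ be a convex chain in $T$, and let $q$ maximize $|h|$ on $C(Y)$.
Then $q$ is admissible, $Y\setminus\{q\}\in\HH_q$, and
$\dist(C(Y),\G)\le|h(q)|$.
\end{lemma}

\begin{proof}[{\bf Proof}]
The path $C(Y)$ is the graph of a convex function $f$ on $[-1,1]$, and
$|h(q)|=\max|f-g|$. This gives the last assertion. The function $f-g$
vanishes at $\pm1$ but not identically, so it has an interior extremum
at the abscissa $s$ of $q$. Its one-sided derivatives there,
$f'_-(s)-s\le f'_+(s)-s$, cannot be both positive or both negative.
Thus $f'_-(s)\le s\le f'_+(s)$. So the slopes of $C(Y)$ lie in $[-1,s]$
to the left of $q$ and in $[s,1]$ to the right, which proves the other
two assertions.
\end{proof}

The following is our version of \cite[Lemma 7.3]{AB}.

\begin{lemma}\label{loss}
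For every admissible $q$, $\ \E Z_q\le a_n-F\big(\frac43h(q)^2\big)$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Write $\de=h(q)$, $w_1=(1+s)/2$, $w_2=(1-s)/2$, and let $v_1^3,v_2^3$
be the areas of the two triangles. Lemma~\ref{area} and the concavity
of the cube root give
\[
v_i=\Big(w_i^3-\frac{\de^2}{4w_i}\Big)^{1/3}\le w_i-\frac{\de^2}{12w_i^3}.
\]
As $w_1+w_2=1$, convexity gives $w_1^{-3}+w_2^{-3}\ge16$, and so
$v_1+v_2+\frac43\de^2\le1$. By Lemma~\ref{super},
$F(v_1)+F(v_2)+F(\frac43\de^2)\le F(1)=a_n$.
\end{proof}

\section{Limit shape}\label{lshape}

\begin{proof}[{\bf Proof} {\rm of Theorem~\ref{limsh}}]
In our triangle the distance to be excluded is $\sqrt2\,\eps$. Put
$b=\g\be$. Call a chain {\sl long} if it has at least $a_n-\al b$
points, and call a point $q$ {\sl far} if it is admissible and
$|h(q)|>\sqrt2\,\eps$.

Consider first a deterministic far point $q$. Then
$\frac43h(q)^2>\frac83\eps^2=6b\,n^{-1/3}$. Fix $m$ with
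$\al_m>5\al/6$. For all large $n$, independently of $q$,
Lemmas~\ref{loss} and~\ref{lower} give
\[
\E Z_q\le a_n-\al_m(6b-m^{1/3})\le a_n-5\al b-2.
\]
Corollary~\ref{tail} with $c=4\al\g$ now shows that, uniformly over
far points $q$,
\begin{equation}\label{fixed}
\PP\big(Z_q\ge a_n-\al b-2\big)\le n^{-8\al\g^2+o(1)}.
\end{equation}

Next set $z_0=p_0$ and $z_{n+1}=p_2$. For $0\le i<j\le n+1$, let
$q_{ij}$ be the leftmost point maximizing $|h|$ on the segment
$[z_i,z_j]$. Let $B_{ij}$ be the event that $q_{ij}$ is far and
$X_n\setminus\{z_i,z_j\}$ contains a member of $\HH_{q_{ij}}$ with at
least $a_n-\al b-2$ points. Given $z_i$ and $z_j$, the point $q_{ij}$
is fixed, while the remaining sample points, at most $n$ in number, are
still independent and uniform. Hence \eqref{fixed} implies
$\PP(B_{ij})\le n^{-8\al\g^2+o(1)}$.

Suppose that $Y\subset X_n$ is a long chain with
$\dist(C(Y),\G)>\sqrt2\,\eps$. The maximum of $|h|$ on $C(Y)$ is
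attained on some edge $[z_i,z_j]$, and therefore at $q_{ij}$. The only
points of $Y$ that can lie on this edge are its ends. So by
Lemma~\ref{split}, $q_{ij}$ is far and
$Y\setminus\{z_i,z_j\}\in\HH_{q_{ij}}$. Thus $B_{ij}$ occurs.

Consequently, if a longest chain is at distance more than
$\sqrt2\,\eps$ from $\G$, then either $L_n<a_n-\al b$ or some $B_{ij}$
occurs. By Corollary~\ref{tail} with $c=\al\g$, this has probability at
most
\[
n^{-\al\g^2/2+o(1)}+\binom{n+2}2n^{-8\al\g^2+o(1)}
\le n^{-\g^2/4+o(1)}+n^{-2\g^2+o(1)},
\]
where we used $\al\ge1/2$ and $\g\ge1$. For large $n$ the right side is
less than $n^{-\g^2/5}$.
\end{proof}

\noindent{\bf Remark.} The idea of using the farthest point is not new.
It is raised at the end of Section~8 of \cite{AB} and set aside there,
because conditioning on the location of that point changes the law of
the sample; see also the conditional method of \cite{A09}. The proof
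above avoids this obstacle because it never conditions on $q_{ij}$
being farthest, or even on $[z_i,z_j]$ being an edge of a chain. It
fixes only the positions of two points with prescribed labels.

\end{document}
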